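# Hilbert's fifth problem for Lipschitz groups on Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkhoff proved that a $C^1$ group law on a Banach space defines a Lie group. We show that "$C^1$" cannot be replaced by "Lipschitz", even on Hilbert space. The space $\ell^2$ carries a globally Lipschitz group law with copies of $SU(2)$ in every neighbourhood of the identity. Moreover, $L^2([0,1];SU(2))$ is a Lipschitz Hilbert manifold with no nontrivial continuous homomorphism to any Banach–Lie group. For commutative group laws on Hilbert space, we prove that Lipschitz continuity forces a Lie structure and uniform continuity does not. The main tool is a Lipschitz section of the quaternionic Hopf fibration at the level of $L^2$ maps, constructed by stochastic calculus.

## 1. Introduction

By the theorem of Gleason, Montgomery and Zippin, a locally Euclidean group is a Lie group. The purely topological statement fails in infinite dimensions, where many non-Lie groups are homeomorphic to $\ell^2$ [BP]. Enflo [E1, E2] therefore studied the problem for groups whose operations are uniformly continuous, a condition that holds locally in every locally compact group.

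The same condition governs nonstandard hulls. Pestov [P] constructed hulls of Banach–Lie groups and proved that they are Lie groups when the exponential map is injective on a ball of standard radius. Goldbring [G] extended the construction to Enflo's locally uniform groups. The basic question about this wider class is whether it can be larger than the class of Lie groups when a good chart is given.

> If a group law on a Banach space is uniformly continuous, or even Lipschitz, must the group be a Banach–Lie group?

### Previous results

- Birkhoff [Bi] proved that local $C^1$ groups on Banach spaces are analytic in suitable coordinates; see also [GN]. Enflo [E1] obtained results assuming differentiability on one side only.
- Enflo [E2] treated commutative, uniformly continuous laws on spaces of roundness $p>1$. He proved that the group is isomorphic to a Banach space under two further assumptions: it is *uniformly dissipative* (powers escape to infinity uniformly), and $\|xy-x'y\|=o(\|x-x'\|^{1/p})$ uniformly.
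- Rosendal [R] constructed one-parameter subgroups in complete groups with a minimal metric and enough square roots.

The last two results exclude small subgroups by hypothesis. Chapter 17 of [BL] surveys the subject and records that no noncommutative uniformly continuous group law on a Banach space was known.

The preprint [D] announces such a law on a specially constructed Banach space, with identity $0$ and with the norm distance bi-invariant. That invariance, however, forces commutativity. By the Mazur–Ulam theorem, $xy-x-y$ is then bilinear, and it is bounded by $2\|x\|$, so it vanishes. I know of no earlier non-Lie example on Hilbert space.

### New results

Identify $SU(2)$ with the unit sphere $S^3$ of the quaternions $\mathbb H$. Let
$$M=L^2([0,1];S^3),$$
with pointwise multiplication and the $L^2$ metric. This metric is complete and bi-invariant, so multiplication and inversion are Lipschitz.

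**Theorem A.**

1. *$M\times\ell^2$ is bi-Lipschitz homeomorphic to $\ell^2$.*
2. *Every point of $M$ has an open neighbourhood bi-Lipschitz homeomorphic to an open subset of $\ell^2$.*
3. *Every identity neighbourhood of $M$ contains a copy of $SU(2)$. Every continuous homomorphism from $M$ to a Banach–Lie group is trivial.*

*In particular, $\ell^2$ carries a noncommutative group law with globally Lipschitz multiplication and inversion, for which it is not a Banach–Lie group.*

**Theorem B.** *Each of the commutative groups*
$$L^2([0,1];\mathbb T)\times\ell^2,\qquad L^2([0,1];\mathbb Z)\times\ell^2$$
*is uniformly homeomorphic to $\ell^2$. Neither is a Banach–Lie group.*

The first group has small subgroups. The second is a closed additive subgroup of a Hilbert space, so it satisfies $\|ng\|=n\|g\|$. Hence the modulus-of-continuity assumption in Enflo's theorem cannot be dropped.

**Theorem C.** *Let $G$ be a real Hilbert space equipped with a commutative group law whose multiplication is Lipschitz. Then there is a bi-Lipschitz group isomorphism from $G$ onto the additive group of a Hilbert space.*

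For group laws on $\ell^2$, the question above thus has the following answers.

| Regularity of the law | Commutative laws | All laws |
|---|---|---|
| uniformly continuous | no (Theorem B) | no |
| Lipschitz | yes (Theorem C) | no (Theorem A) |
| $C^1$ | yes [Bi] | yes [Bi] |

### Method

We first show that the Hilbert sphere $S$ is a bi-Lipschitz direct factor of Hilbert space. We then show that the Hopf bundle $S^3\to S\to\mathbb HP^\infty$ becomes Lipschitz trivial on passing to $L^2$ maps. Together these make $M$ a factor of Hilbert space, and Pełczyński's decomposition trick finishes the proof.

The first step uses the parallel transport map, as in Terng–Thorbergsson [TT]. The second was suggested by the random projections of Hardt–Lin [HL]. It relies on the moment stability of the gradient Brownian flow on a sphere (compare [ER]), in a form proved below.

### Conventions

We write $H=\ell^2$, and $X\cong Y$ for bi-Lipschitz equivalence. For a closed subset $X$ of a separable Hilbert space, $L^2(X)$ denotes the space of square-integrable $X$-valued maps on a standard atomless probability space $\Omega$. Up to isometry it does not depend on $\Omega$.

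If $X\cong Y$, then $L^2(X)\cong L^2(Y)$. Splitting $\Omega$ into two halves gives
$$L^2(X)\cong L^2(X)\times L^2(X).\tag{1}$$

Real inner products are written $(\cdot,\cdot)$, and $(b\otimes a)x=(a,x)b$. Norms of operators are Hilbert–Schmidt norms unless marked "op".

## 2. The sphere is a Lipschitz factor of Hilbert space

Let $S$ be the unit sphere of a separable infinite-dimensional real Hilbert space. We use the theorem of Benyamini and Sternfeld [BS] that $S$ is Lipschitz contractible: there are $v_0\in S$ and a Lipschitz map $c:[0,1]\times S\to S$ with $c(0,v)=v_0$ and $c(1,v)=v$.

**Proposition 1.** *There is a closed subset $F$ of a separable Hilbert space with $S\times F\cong H$.*

*Proof.* Let $\mathfrak o$ be the Hilbert space of skew-adjoint Hilbert–Schmidt operators, and let $\mathcal A=L^2([0,1];\mathfrak o)\cong H$. For $A\in\mathcal A$, let $g_A$ be the path of orthogonal operators solving $g_A'=g_AA$, $g_A(0)=I$. Since $(g_Ag_B^{-1})'=g_A(A-B)g_B^{-1}$, we have
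$$\sup_t\|g_A(t)-g_B(t)\|_{\rm op}\le\|A-B\|.$$
Thus $p(A)=g_A(1)v_0$ defines a Lipschitz map $\mathcal A\to S$. Put $F=p^{-1}(v_0)$.

For $X\in\mathfrak o$, define $\tau_XA=A+g_A^{-1}Xg_A$. Then $g_{\tau_XA}(t)=e^{tX}g_A(t)$. Consequently $\tau_X^{-1}=\tau_{-X}$ and $p(\tau_XA)=e^Xp(A)$. Also,
$$\|\tau_XA-\tau_YB\|\le(1+2\|X\|)\|A-B\|+\|X-Y\|.\tag{2}$$

For $a,b\in S$ at angle $\theta\le\pi/3$, set
$$X(a,b)=\frac{\theta}{\sin\theta}(b\otimes a-a\otimes b).$$
Then $e^{X(a,b)}a=b$. The map $X$ is bounded and Lipschitz, since $\theta/\sin\theta$ is a smooth function of $(a,b)\in[1/2,1]$.

Choose $n$ so large that consecutive points $c(k/n,v)$ make an angle at most $\pi/3$ for all $v$. Put
$$X_k(v)=X\big(c(\tfrac{k-1}n,v),c(\tfrac kn,v)\big),\qquad \Psi_v=\tau_{X_n(v)}\circ\cdots\circ\tau_{X_1(v)}.$$
Then $\Psi_v$ maps $F$ bijectively onto $p^{-1}(v)$. By (2), the bijection $(v,A)\mapsto\Psi_vA$ from $S\times F$ to $\mathcal A$ is Lipschitz. So is its inverse $A\mapsto(p(A),\Psi_{p(A)}^{-1}A)$. ∎

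## 3. A Lipschitz section of the Hopf fibration in $L^2$

Let $Q=\ell^2(\mathbb H)$, with scalars acting on the right and $\langle v,w\rangle=\sum_n\bar v_nw_n$. Regard $Q$ as a real Hilbert space with $(v,w)=\operatorname{Re}\langle v,w\rangle$. Let $(e_j)$ be a real orthonormal basis and $S$ the unit sphere.

Let $\mathcal E$ be the real Hilbert space of self-adjoint Hilbert–Schmidt operators on $Q$ that commute with right multiplication by $\mathbb H$. Traces and norms are computed over $\mathbb R$. For $v\in S$, let
$$\Pi_vw=v\langle v,w\rangle$$
be the orthogonal projection onto $v\mathbb H$. It has real rank four, and $v\mapsto\Pi_v$ is Lipschitz. The set
$$N=\{\Pi_v:v\in S\}\subset\mathcal E$$
is quaternionic projective space.

**Proposition 2.** *There is a Lipschitz map $s:L^2(N)\to L^2(S)$ such that $\Pi_{s(P)}=P$ almost surely, for every $P$.*

The idea is to reveal $P$ gradually as a martingale. While the martingale is near $N$, we carry a unit vector along its top eigenline. We also apply noise to the phase of that vector, so that it forgets its arbitrarily chosen initial value.

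We use standard stochastic calculus in Hilbert space [DZ, Me]. In particular, we use existence and uniqueness for linear stochastic equations whose operator coefficients are almost surely integrable in time (for the drift) and square-integrable in time (for the diffusion).

### 3.1. The martingale and its top eigenline

Take $\Omega$ to be the canonical space of independent real Brownian motions $(W^j_t)_{0\le t\le1}$, $j\ge1$, with their completed filtration $(\mathcal F_t)$.

Fix a real $\varphi\in C_c^\infty(\mathbb R)$ equal to $0$ on $[-1/4,1/4]$ and to $1$ on $[3/4,1]$. The map $P\mapsto\varphi(P)$ on $\mathcal E$ is smooth, with bounded derivatives of every positive order. Indeed, after complexification,
$$\varphi(P)=\int\hat\varphi(\tau)(e^{i\tau P}-I)\,d\tau,$$
and Duhamel's formula bounds the $k$-th derivative of $e^{i\tau P}$ by $|\tau|^k$.

An operator $P$ in the closed convex hull of $N$ is positive, with trace at most $4$ and $\|P\|\le2$. Its eigenvalues have real multiplicities divisible by four. If $\|P\|^2\ge3$, its top eigenvalue therefore lies in $[3/4,1]$ and has multiplicity four, and all other eigenvalues are at most $1/4$. In that case $\varphi(P)\in N$.

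Now let $P\in L^2(N)$ and $P_t=\mathbb E[P\mid\mathcal F_t]$. Martingale representation gives
$$dP_t=\sum_jZ_j\,dW^j.$$
We often suppress time, and we write $\|Z\|^2=\sum_j\|Z_j\|^2$ for such families. Define
$$z=(1+\|Z\|^2)^{1/2},\qquad r_t=\|P_t\|^2-4+t,\qquad \Pi_t=\varphi(P_t).$$
Then $-4\le r\le1$, $r_0\le0$, $r_1=1$ and $\Pi_1=P$. Also $\Pi_t\in N$ whenever $r_t\ge0$. Itô's formula gives
$$dr=2\sum_j(P_t,Z_j)\,dW^j+z^2dt,\tag{3}$$
and
$$d\Pi=\sum_jY_j\,dW^j+A\,dt,\qquad Y_j=D\varphi(P_t)Z_j,\quad A=\tfrac12\sum_jD^2\varphi(P_t)(Z_j,Z_j).$$

On intervals where $r>0$, the identity $\Pi^2=\Pi$ implies
$$Y_j=\Pi Y_j+Y_j\Pi,\qquad A=\Pi A+A\Pi+\sum_jY_j^2.\tag{4}$$
Thus $Y_j$ is off-diagonal with respect to $\Pi$. It is also self-adjoint and $\mathbb H$-linear. Hence every $v$ in the range of $\Pi$ satisfies
$$(v,Y_jv)=0,\qquad -(v,Av)=\sum_j|Y_jv|^2=\tfrac18\|Y\|^2|v|^2.\tag{5}$$

### 3.2. The lift

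Fix $0<\varepsilon<1/2$ and a constant $K\ge1$, to be chosen in Lemma 3. With $b_0=0$ and $\inf\emptyset=\infty$, define stopping times
$$a_k=\inf\{t\ge b_{k-1}:r_t\ge2\varepsilon\},\qquad b_k=\inf\{t\ge a_k:r_t\le\varepsilon\}.$$
Call $t\in[0,1]$ *active* if it belongs to some $[a_k,b_k)$.

The number $\nu$ of active intervals is finite, time $1$ is active, and $r=2\varepsilon$ at the start of each active interval. By (3), $r$ is a submartingale. Doob's upcrossing inequality gives
$$\mathbb E\nu\le1/\varepsilon.\tag{6}$$

On each active interval we construct a process $u_t\in S$ with $\Pi_tu_t=u_t$.

**Parallel transport.** At time $a_k$, let $v$ be the normalization of the first nonzero vector $\Pi_{a_k}e_j$. Put $\kappa=\|Y\|^2/16$ and solve the linear equation
$$dv=(d\Pi)v+\kappa v\,dt.$$
By (4) and the product rule, $w=(I-\Pi)v$ satisfies $dw=-(d\Pi)w+\kappa w\,dt$. It starts at zero, so it stays zero. Then (5) gives $d|v|^2=0$. Thus $v$ remains a unit vector in the range of $\Pi$.

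**The phase.** Put $\sigma=Kz/r$. This is almost surely square-integrable over the active intervals. The $\mathbb H$-valued differential
$$dB=\sum_j\langle v,e_j\rangle\,dW^j$$
has the quadratic covariation of standard four-dimensional Brownian motion. Solve
$$dq=\sigma\big(dB-q\,(q,dB)\big)-\tfrac32\sigma^2q\,dt,\qquad q_{a_k}=1.$$
For the local solution, $y=1-|q|^2$ satisfies
$$dy=-2\sigma y\,(q,dB)-\sigma^2(3y+y^2)\,dt.$$
So $|q|=1$, and the solution exists throughout the interval.

Set $u=vq$, and write
$$T=\Pi-u\otimes u,\qquad L=A+\kappa I,\qquad J=\sum_jY_jTe_j.$$
The operator $T$ is an orthogonal projection of real rank three. The series for $J$ converges by Cauchy–Schwarz. The coefficient of $dW^j$ in $v\,dq$ is $\sigma Te_j$. Since the $Y_j$ are $\mathbb H$-linear, the product rule gives
$$du=\sum_j(Y_ju+\sigma Te_j)\,dW^j+\big(Lu+\sigma J-\tfrac32\sigma^2u\big)\,dt.\tag{7}$$

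Define $s_\varepsilon(P)=u_1$. This is a unit vector in the range of $P$.

### 3.3. The contraction estimate

Run the construction for $(P,\varepsilon)$ and $(P',\varepsilon')$, using the same Brownian motions and the same $K$. Primes refer to the second construction. Put
$$\rho=\|P_t-P_t'\|,\qquad m=\min(z,z'),\qquad \delta=\|Z-Z'\|+m\rho.$$
At times active for both constructions, put $h=u-u'$ and $R=rr'$.

**Lemma 3.** *There are absolute constants $K$ and $C_1$ such that, on the jointly active intervals, the drift of $R^2|h|^2$ is at most $C_1\delta^2$.*

*Proof.* In this proof, $C$ and the constants in $O(\cdot)$ depend only on the fixed function $\varphi$. In particular they do not depend on $K$, $\varepsilon$ or $\varepsilon'$. Set
$$\mu=m\min(r,r'),\qquad x=\mu|h|.$$
We have $0<r,r'\le1$, $|h|\le2$, $|z-z'|\le\|Z-Z'\|$ and $|r-r'|\le4\rho$. It follows that
$$R\le1,\qquad Rm\le\mu,\qquad z,z'\le m+\delta,$$
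and
$$zr,\ zr',\ z'r,\ z'r'=\mu+O(\delta).\tag{8}$$
In particular, both $R\sigma$ and $R\sigma'$ equal $K(\mu+O(\delta))$.

*Coefficient bounds.* The bounds on the first three derivatives of $\varphi$ give
$$\|Y\|\le Cz,\quad \|L\|_{\rm op}\le Cz^2,\quad \|Y-Y'\|\le C\delta,\quad \|L-L'\|_{\rm op}\le C(m\delta+\delta^2).$$
Moreover, $\|\Pi-\Pi'\|\le C\rho$ and
$$\|u\otimes u-u'\otimes u'\|^2=2-2(u,u')^2\le2|h|^2.$$
Therefore
$$m\|T-T'\|\le\sqrt2\,m|h|+C\delta,\qquad \mu\|T-T'\|\le\sqrt2\,x+C\delta.\tag{9}$$
Using $\|T\|=\|T'\|=\sqrt3$ and Cauchy–Schwarz, we also get
$$|J|+|J'|\le C(m+\delta),\qquad |J-J'|\le C(m|h|+\delta).$$

Write $dh=\sum_j\eta_j\,dW^j+b\,dt$ and $dR=\sum_j\gamma_j\,dW^j+\beta\,dt$. The drift to be estimated is
$$\mathcal D=R^2\|\eta\|^2+2R^2(h,b)+|h|^2(2R\beta+\|\gamma\|^2)+4R\sum_j\gamma_j(h,\eta_j).\tag{10}$$

*First term.* We have
$$\Big(\sum_j|Y_ju-Y_j'u'|^2\Big)^{1/2}\le C(m|h|+\delta).$$
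Together with (7), (8) and (9), this gives
$$R\|\eta\|\le(\sqrt2K+C)x+CK\delta.\tag{11}$$
Hence
$$R^2\|\eta\|^2\le(2K^2+CK)x^2+CK^2(x\delta+\delta^2).\tag{12}$$

*Second term.* Put $\omega=\mu^2|h|+\mu\delta+\delta^2$, so that $|h|\omega\le x^2+x\delta+2\delta^2$. The three parts of the drift in (7) satisfy
$$\begin{aligned}
R^2(Lu-L'u')&=O(\omega),\\
R^2(\sigma J-\sigma'J')&=K\mu R(J-J')+O\big(K\delta R(|J|+|J'|)\big)=O(K\omega),\\
R^2(\sigma^2u-\sigma'^2u')&=K^2\mu^2h+O\big(K^2(\mu\delta+\delta^2)\big).
\end{aligned}$$
The last expression enters $R^2b$ with coefficient $-3/2$. Therefore
$$2R^2(h,b)\le(-3K^2+CK)x^2+CK^2(x\delta+\delta^2).\tag{13}$$

*Remaining terms.* By (3),
$$\gamma_j=2r'(P_t,Z_j)+2r(P_t',Z_j'),\qquad \beta=r'z^2+rz'^2+4\sum_j(P_t,Z_j)(P_t',Z_j').$$
So (8) gives $\|\gamma\|\le C(\mu+\delta)$ and $|R\beta|\le C(\mu+\delta)^2$. By (11), the last two terms of (10) have sum at most $CK(x+\delta)^2$.

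Adding the estimates, we find an absolute constant $C_0\ge1$ such that
$$\mathcal D\le(-K^2+C_0K)x^2+C_0K^2(x\delta+\delta^2).$$
Take $K=2C_0$. The coefficient of $x^2$ is then $-K^2/2$, and completing the square gives $\mathcal D\le C_1\delta^2$. ∎

The decisive point is that the $3$ in (13), which is the dimension of the fibre, exceeds the $2$ in (12).

### 3.4. Proof of Proposition 2

Let $V=R^2|h|^2$ at jointly active times, and $V=0$ otherwise. Then $0\le V\le4$ and
$$V_1=|s_\varepsilon(P)-s_{\varepsilon'}(P')|^2.$$
The process $V$ starts at zero. It can jump upward only when one of the two constructions begins an active interval. Such a jump has size at most $16\varepsilon^2$ or $16\varepsilon'^2$, respectively.

Apply Lemma 3 on the finitely many jointly active intervals. There is a continuous local martingale $\mathcal M$, starting at zero, such that
$$V_t\le16\varepsilon^2\nu+16\varepsilon'^2\nu'+C_1\int_0^1\delta^2\,d\tau+\mathcal M_t.$$
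Localization, Fatou's lemma and (6) give
$$\mathbb EV_1\le16(\varepsilon+\varepsilon')+C_1\,\mathbb E\int_0^1\delta^2\,dt.\tag{14}$$

It remains to bound the integral. The Itô isometry gives
$$\mathbb E\int_0^1\|Z-Z'\|^2dt\le\mathbb E\|P-P'\|^2.$$
For every stopping time $\tau\le1$, equation (3) gives
$$\mathbb E\Big[\int_\tau^1z^2dt\,\Big|\,\mathcal F_\tau\Big]=1-r_\tau\le5.$$
Apply this at the first time $\rho^2$ exceeds $\lambda$. We obtain
$$\mathbb E\int_0^1z^2\,\mathbf 1_{\{\rho_t^2>\lambda\}}\,dt\le5\,\mathbb P\big(\sup_t\rho_t^2>\lambda\big).$$
Integrating in $\lambda$ and using Doob's maximal inequality yields
$$\mathbb E\int_0^1z^2\rho^2dt\le5\,\mathbb E\sup_t\rho_t^2\le20\,\mathbb E\|P-P'\|^2.$$

Since $m\le z$, inequality (14) becomes
$$\|s_\varepsilon(P)-s_{\varepsilon'}(P')\|_{L^2}^2\le16(\varepsilon+\varepsilon')+42C_1\|P-P'\|_{L^2}^2.\tag{15}$$
Taking $P'=P$ shows that $s_\varepsilon(P)$ converges in $L^2$ as $\varepsilon\to0$. Its limit $s(P)$ is almost surely a unit vector in the range of $P$. Letting $\varepsilon,\varepsilon'\to0$ in (15) shows that $s$ is Lipschitz. ∎

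## 4. Proof of Theorem A

**Part 1.** The map
$$M\times L^2(N)\to L^2(S),\qquad(q,P)\mapsto s(P)q,$$
has inverse $v\mapsto(\langle s(\Pi_v),v\rangle,\Pi_v)$. Both maps are Lipschitz, by Proposition 2 and because all factors being multiplied have pointwise norm one.

Put $Y=L^2(N)\times L^2(F)$. By Proposition 1,
$$H\cong L^2(H)\cong L^2(S)\times L^2(F)\cong M\times Y.$$
Using (1), we conclude that
$$M\times H\cong M\times M\times Y\cong M\times Y\cong H.$$

**Part 2.** We show that $M$ locally has a factor $H$. Let $(\xi_k)$ be independent standard Gaussian variables on $\Omega$. For $x\in H$, write $\xi_x=\sum_kx_k\xi_k$. With $i$ the usual quaternion, define
$$f\cdot x=fe^{i\xi_x},\qquad p(f)=\big(\mathbb E[(f,i)\xi_k]\big)_{k\ge1}.$$
The first formula is an action of $(H,+)$ on $M$, and is $1$-Lipschitz in each variable. The map $p:M\to H$ is $1$-Lipschitz, with $p(1)=0$.

For $g=f\cdot x$ and $y,w\in H$,
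$$\frac d{dt}\Big|_{t=0}\big(p(f\cdot(x+ty)),w\big)=\mathbb E[(\operatorname{Re}g)\,\xi_y\xi_w].$$
By Hölder's inequality, this differs from $(y,w)$ by at most
$$\|g-1\|_2\|\xi_y\|_4\|\xi_w\|_4=\sqrt3\,\|g-1\|_2\,|y||w|.$$

Suppose $\|f-1\|_2\le1/16$. Then $x\mapsto x-p(f\cdot x)$ is a $\tfrac12$-contraction of the ball $|x|\le1/8$ into itself. Its unique fixed point $x(f)$ satisfies
$$p(f\cdot x(f))=0,\qquad x(1)=0,\qquad |x(f)-x(f')|\le2\|f-f'\|_2.$$

Let $\Sigma=p^{-1}(0)$. The Lipschitz maps
$$f\mapsto(f\cdot x(f),-x(f)),\qquad(g,x)\mapsto g\cdot x$$
are mutually inverse near $1\in M$ and $(1,0)\in\Sigma\times H$. Hence, as germs at the corresponding base points,
$$M\cong\Sigma\times H\cong\Sigma\times H\times H\cong M\times H\cong H.$$
Translations give charts at all other points.

**Part 3.** For measurable $E\subset\Omega$, let $M_E$ be the subgroup of functions equal to $1$ off $E$. It has diameter at most $2\,\mathbb P(E)^{1/2}$. If $\mathbb P(E)>0$, its elements that are constant on $E$ form a copy of $SU(2)$.

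A Banach–Lie group has an identity neighbourhood containing no nontrivial subgroup. A continuous homomorphism from $M$ to such a group therefore kills $M_E$ whenever $\mathbb P(E)$ is small enough. These subgroups generate $M$, so the homomorphism is trivial.

Finally, transport the group law of $M\times H$ to $H$ by Part 1. ∎

## 5. Proof of Theorem B

Let $\mathbb T\subset\mathbb C$ be the unit circle. The formula $e(x)=e^{2\pi ix}$ defines a Lipschitz homomorphism $e:L^2(\mathbb R)\to L^2(\mathbb T)$ with kernel $L^2(\mathbb Z)$.

**Proposition 4.** *The map $e$ has a uniformly continuous right inverse.*

A related recent result of Peng, Xie and Yang [PXY], also based on conditional expectations, gives a uniformly continuous retraction of the $[0,1]$-valued functions onto the indicator functions. We do not use it.

*Proof.* Take $\Omega$ generated by independent standard Gaussians $\xi_1,\xi_2,\dots$. Let $E_n$ be conditional expectation given $\xi_1,\dots,\xi_n$, with $E_0=\mathbb E$ and $E_{-1}=0$.

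*Step 1: choosing where to cut the circle.* Fix $0<\eta<1$ and let $\gamma=\eta^3$. For $f\in L^2(\mathbb T)$ and $n\ge0$, put
$$p_n=\|E_nf-E_{n-1}f\|_2^2,\qquad t_n=\sum_{k\ge n}p_k,\qquad w_n=\frac{\min(t_n,\gamma)-\min(t_{n+1},\gamma)}\gamma.$$
Since $t_0=1$, the $w_n$ are nonnegative numbers with sum one.

Regard $w$ as a function of an arbitrary nonnegative summable sequence $p$. Increasing $p_k$ by $a$ increases $w_k$ by at most $a/\gamma$. It increases no other $w_n$, and it does not decrease their sum. Changing one coordinate at a time therefore gives
$$\sum_n|w_n(f)-w_n(f')|\le\frac2\gamma\sum_n|p_n(f)-p_n(f')|\le\frac4\gamma\|f-f'\|_2.$$
So the standard Gaussian variable $G(f)=\sum_n\sqrt{w_n(f)}\,\xi_{n+1}$ satisfies
$$\|G(f)-G(f')\|_2^2\le\frac4\gamma\|f-f'\|_2.$$

Let $\Phi$ be the normal distribution function, and put $\theta(f)=\frac14+\frac12\Phi(G(f))$. This variable is uniformly distributed on $[1/4,3/4]$, and $f\mapsto\theta(f)$ is uniformly continuous.

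Let $n$ be the first index with $w_n>0$. Then $\|f-E_nf\|_2^2=t_{n+1}<\eta^3$, and $\theta(f)$ is independent of $E_nf$. Hence
$$\mathbb P\big(|f-e(\theta(f))|<\eta\big)\le\mathbb P\big(|f-E_nf|\ge\eta\big)+\mathbb P\big(|E_nf-e(\theta(f))|<2\eta\big)\le C\eta,\tag{16}$$
with $C$ absolute.

*Step 2: approximate lifts.* For $\zeta\in\mathbb T$ and $\theta\in[1/4,3/4]$, let $x\in(\theta-1,\theta]$ satisfy $e(x)=\zeta$. Define
$$\alpha_\eta(\zeta,\theta)=x\,\min\big(1,|\zeta-e(\theta)|/\eta\big).$$
This is a continuous function on a compact set. It satisfies $|\alpha_\eta(\zeta,\theta)|\le C|\zeta-1|$, uniformly in $\eta$.

Thus $a_\eta(f)=\alpha_\eta(f,\theta(f))$ is uniformly continuous as a map $L^2(\mathbb T)\to L^2(\mathbb R)$. Using (16), we have
$$\|a_\eta(f)\|_2\le C\|f-1\|_2,\qquad\|f-e(a_\eta(f))\|_2\le C\sqrt\eta.$$

*Step 3: iteration.* Choose $\eta_k$ with $C\sqrt{\eta_k}\le2^{-k}$. Set $f_0=f$ and $f_k=f_{k-1}\,e(-a_{\eta_k}(f_{k-1}))$. Then $\|f_k-1\|_2\le2^{-k}$ for $k\ge1$. The series
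$$s(f)=\sum_{k\ge1}a_{\eta_k}(f_{k-1})$$
converges uniformly in $f$, and each term is uniformly continuous. Finally, $e(s(f))=f$. ∎

*Proof of Theorem B.* The map $(f,n)\mapsto s(f)+n$ is a uniform homeomorphism
$$L^2(\mathbb T)\times L^2(\mathbb Z)\to L^2(\mathbb R),$$
with inverse $x\mapsto(e(x),x-s(e(x)))$. By (1), each factor is equivalent to its own square. The argument of Section 4, Part 1, now shows that the product of either factor with $H$ is uniformly homeomorphic to $H$.

The group $L^2(\mathbb T)\times H$ has small subgroups, so it is not Banach–Lie. In $L^2(\mathbb Z)\times H$, the elements $(\mathbf 1_E,0)$ with $\mathbb P(E)>0$ come arbitrarily close to zero and are not divisible by two. In a Banach–Lie group, every element near the identity has a square root. ∎

## 6. Proof of Theorem C

Write the law of $G$ multiplicatively, with identity $1$. The operations $+,-$ and the norm $|\cdot|$ are those of the underlying Hilbert space. Translations are uniformly Lipschitz, and their inverses are translations. So there is a constant $C$ with
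$$C^{-1}|g-h|\le|xg-xh|\le C|g-h|\qquad(x,g,h\in G).$$
We use the fact that Hilbert-valued Lipschitz paths are differentiable almost everywhere and are the integrals of their derivatives.

**Step 1: an affine isometric action.** We average, as in [AMM]. Let $\mathfrak m$ be an invariant mean on the abstract abelian group $G$. Give the bounded maps from $G$ to its underlying Hilbert space the semi-inner product $\mathfrak m_x(f(x),f'(x))$, and take the Hausdorff completion. Set
$$(\pi(g)f)(x)=f(xg),\qquad b(g)(x)=xg-x.$$
Then $\pi$ is an orthogonal representation, and
$$b(gh)=b(g)+\pi(g)b(h),\qquad C^{-1}|g-h|\le\|b(g)-b(h)\|\le C|g-h|.\tag{17}$$

Restrict to the invariant subspace $\mathcal K=\overline{\operatorname{span}}\,b(G)$. Commutativity gives
$$(\pi(g)-I)b(h)=(\pi(h)-I)b(g).\tag{18}$$
In particular, $\pi$ is strongly continuous on $\mathcal K$.

Commutativity also gives $\|b(g^{-1})-b(h^{-1})\|=\|b(g)-b(h)\|$. Since $b(1)=0$, the assignment $b(g)\mapsto b(g^{-1})$ extends to an orthogonal involution $U$ of $\mathcal K$. By (17), $U\pi(h)=\pi(h)^{-1}U$.

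**Step 2: a logarithm.** For a Lipschitz path $\gamma:[0,1]\to G$, put
$$v_\gamma(t)=\pi(\gamma(t))^{-1}(b\circ\gamma)'(t)=\lim_{\tau\to0}\frac{b(\gamma(t)^{-1}\gamma(t+\tau))}\tau.$$
This is defined almost everywhere and is unchanged when $\gamma$ is translated. Since $b(g^{-1})=-\pi(g)^{-1}b(g)$, strong continuity gives $Uv_\gamma=-v_\gamma$.

We claim that $\int_0^1v_\gamma\,dt$ depends only on the endpoints of $\gamma$. Join two paths with the same endpoints by the straight-line homotopy $\Gamma:[0,1]^2\to G$, and put $\beta=b\circ\Gamma$. For fixed $h$, equation (18) gives
$$\big(\pi(\Gamma)^{-1}d\beta,\,b(h)\big)=\big(d\beta,\,b(h)+(\pi(h)-I)\beta\big).$$
Stokes' theorem applies to the right side, by mollifying the Lipschitz map $\beta$. Its integral around the square equals
$$\iint\Big[(\partial_2\beta,\pi(h)\partial_1\beta)-(\partial_1\beta,\pi(h)\partial_2\beta)\Big].$$
Almost everywhere, $\partial_k\beta=\pi(\Gamma)v_k$ with $Uv_k=-v_k$. The operator $\pi(\Gamma)$ commutes with $\pi(h)$, and
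$$(v_2,\pi(h)v_1)=(Uv_2,U\pi(h)v_1)=(v_2,\pi(h)^{-1}v_1)=(v_1,\pi(h)v_2).$$
So the integrand vanishes. The vectors $b(h)$ span a dense subspace, which proves the claim.

Define $\Lambda(g)=\int_0^1v_\gamma\,dt$, using any Lipschitz path from $1$ to $g$. Concatenating translated paths shows that $\Lambda:G\to(\mathcal K,+)$ is a homomorphism. Using a line segment gives
$$\|\Lambda(g)\|\le C|g-1|.\tag{19}$$

**Step 3: the lower bound.** Complexify $\mathcal K$. On the unit circle, take the logarithm with imaginary part in $(-\pi,\pi]$. Put $\chi(\lambda)=\log\lambda/(\lambda-1)$, with $\chi(1)=1$. Then $|\chi(\lambda)-1|\le C'|\lambda-1|$ for an absolute constant $C'$.

Using the Borel functional calculus, define
$$\ell(g)=\chi(\pi(g))b(g),\qquad X_g=\begin{pmatrix}\log\pi(g)&\ell(g)\\0&0\end{pmatrix}.$$
Then
$$\exp X_g=\begin{pmatrix}\pi(g)&b(g)\\0&1\end{pmatrix}.$$
The operators $X_g$ commute, because
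$$(\log\pi(g))\,\ell(h)=\chi(\pi(g))\chi(\pi(h))(\pi(g)-I)b(h)$$
is symmetric in $g,h$ by (18).

If $g=g_1\cdots g_n$, comparing $\exp\sum_kX_{g_k}$ with $\prod_k\exp X_{g_k}$ gives
$$b(g)=\int_0^1\exp\Big(t\sum_k\log\pi(g_k)\Big)\sum_k\ell(g_k)\,dt.$$
The exponential in the integrand is unitary. Therefore
$$\|b(g)\|\le\Big\|\sum_kb(g_k)\Big\|+C'\sum_k\|(\pi(g_k)-I)b(g_k)\|.\tag{20}$$

Take a Lipschitz path $\gamma$ from $1$ to $g$, and let $g_k=\gamma(\frac{k-1}n)^{-1}\gamma(\frac kn)$. As $n\to\infty$, the step functions $n\,b(g_{\lceil nt\rceil})$ converge boundedly and almost everywhere to $v_\gamma(t)$, while $g_{\lceil nt\rceil}\to1$. By dominated convergence and strong continuity, (20) yields
$$\|b(g)\|\le\|\Lambda(g)\|.$$
Together with (17) and (19), this shows that $\Lambda$ is bi-Lipschitz onto a closed additive subgroup $D\subset\mathcal K$.

**Step 4: the image is linear.** The set $D_0=\{w:\mathbb Rw\subset D\}$ is a closed linear subspace. Every point of $D$ is the endpoint of a Lipschitz path $c$ in $D$ starting at zero. At a point of differentiability, and for every real $a$,
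$$a\,c'(t)=\lim_{\tau\downarrow0}\lfloor a/\tau\rfloor\big(c(t+\tau)-c(t)\big)\in D.$$
Hence $c(1)=\int_0^1c'(t)\,dt\in D_0$. So $D=D_0$ is a Hilbert space. ∎

## 7. A remaining question

Theorem A shows that a Lipschitz Hilbert chart does not exclude small subgroups. Theorem B shows that a uniform Hilbert chart does not give a Lie group even when small subgroups are excluded. We do not settle the intermediate case: must a group with a Lipschitz law on Hilbert space and with no small subgroups be a Banach–Lie group?
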